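\documentclass[aps,prl,onecolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\def\qr{{\bf r}}
\def\qk{{\bf k}}
\def\qQ{{\bf Q}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\sinc{\operatorname{sinc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Stripe Locking and Exact Crystallization of 2D Dipoles with Tilted Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-density structure of a two-dimensional dipolar Bose gas for every fixed polarization angle in an interval below the collapse angle. We prove that the interaction energy has exactly one minimizer, up to translation, among periodic configurations with any number of particles per cell. It is a centered rectangular lattice, in which each stripe is an equidistant chain and adjacent chains are shifted by half a period. The locking energy is exponentially small in the stripe separation, but no deformation or defect can overcome it. As the density grows, the static structure factor of the quantum ground state acquires the full Bragg weight at every reciprocal vector of this lattice, uniformly in the particle number. In this limit the stripes are therefore ordered in the weakly interacting direction too. The proof is analytic.
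\end{abstract}

\maketitle

Aligned dipoles in a plane are one of the simplest systems in which repulsion alone creates spatial order. The coupling grows with $nr_0^2$, where $n$ is the density and $r_0=mC_{dd}/(4\pi\hbar^2)$ is the dipolar length. Tilting the polarization favors stripes, which have now been seen in quasi-two-dimensional dipolar gases~\cite{experiment}. We consider the strictly two-dimensional (2D) model, with dipoles tilted from the normal towards the $x$-axis by an angle $\alpha$. In units of $r_0$ and $\hbar^2/(mr_0^2)$,
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V(\qr_i-\qr_j),\qquad
V(\qr)=\frac{y^2+\eps x^2}{r^5},\qquad \eps=1-3\sin^2\alpha .
\end{equation}
The system collapses beyond $\alpha_c=\arcsin(1/\sqrt3)$, where $\eps$ changes sign.

Macia {\it et al.}~\cite{macia12} found a stripe phase in Monte Carlo simulations of this model, solid along $y$ and gas-like along $x$, preceded by a softening roton. A later phase diagram~\cite{macia14} suggested that at large tilt a crystal could take over only at densities beyond the reach of simulation. The stripes have since been described both as a supersolid~\cite{bombin} and as a non-superfluid array of nearly independent chains~\cite{cinti}. A numerical minimization of the classical energy, restricted to Bravais lattices, gives well separated rows~\cite{hansen}. On the rigorous side, crystallization is known for suitable short-range potentials~\cite{theil}. The recent proof of universal optimality of the triangular lattice~\cite{openai,faulhuber} settles the classical problem at $\alpha=0$; see also Ref.~\cite{muratov} for Coulomb forces. These theorems concern radial potentials. We know of no crystallization theorem for the potential $V$ with $\alpha>0$.

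In this work we prove such a theorem and apply it to the Bose gas. Let $d$ be the distance between stripes and $ad$ the particle spacing within a stripe, so that $nad^2=1$. With $d$ as the unit of length and $K=2\pi/a$, the relevant lattice and its reciprocal are
\begin{equation}
\Lambda=\{(a(m+j/2),\,j):m,j\in\ZZ\},\qquad
\Lambda^*=\{(Kl,\,2\pi(m+l/2)):l,m\in\ZZ\}.
\end{equation}
Let $X$ be any periodic set of density $1/a$, with an arbitrary period lattice and points $\qr_1,\dots,\qr_N$ in one cell. We compare its pair sums with those of $\Lambda$ through
\begin{equation}
\Delta[h]=\frac1N\sum_{i=1}^N\ \sum_{\qr\in X\setminus\{\qr_i\}}h(\qr-\qr_i)-\sum_{\qr\in\Lambda\setminus0}h(\qr).
\end{equation}
The interaction energy per particle $e(X)$ thus obeys $e(X)-e(\Lambda)=\Delta[V]/2$. We prove that there is an $\alpha_1<\alpha_c$ such that, for each $\alpha\in(\alpha_1,\alpha_c)$, the following statements hold with a suitable $a=a(\alpha)$.

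(A) {\it For every such $X$ one has $e(X)\ge e(\Lambda)$, with equality only for translates of $\Lambda$. In the original units the minimum is $e_0n^{3/2}$. Up to errors smaller than any power of $\eps$,}
\begin{equation}
a^2=\frac{27\zeta(3)}{\pi^2}\,\frac{\eps}{2+\eps},\qquad
e_0=\frac{4\pi^2}{27}(2+\eps)\sqrt a .
\label{asym}
\end{equation}

(B) {\it Let $h$ be a real Schwartz function, even in $x$ and in $y$. If $\nabla h=0$ on $\Lambda$, or if its Fourier transform satisfies $\nabla\hat h=0$ on $\Lambda^*$, then $|\Delta[h]|\le C_{h,\alpha}\,[e(X)-e(\Lambda)]$ for every $X$.}

(C) {\it Consider $N$ bosons in a periodic rectangular box, with interactions summed over images. Let $\ell d$ be the shorter side, and let $\lambda=n^{-1/4}+1/\ell$ be sufficiently small. For each $\qQ\in\Lambda^*\setminus0$ and $0<s\le1$, the ground state energy and static structure factor satisfy}
\begin{equation}
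0\le\frac{E_g}{Nn^{3/2}}-e_0\le C_\alpha\lambda,\qquad
\Bigl|\frac1N\sum_{|\qk-\qQ|\le s}S(\qk)-1\Bigr|\le C_{\alpha,\qQ}\,\frac{\lambda}{s^2}.
\label{quantum}
\end{equation}
{\it Wave vectors are in units of $1/d$. The term $1/\ell$ can be dropped if the box is commensurate with $\Lambda$.}

A qualitative argument shows where the difficulty lies. Suppose that the particles already form straight equidistant chains, each shifted by $a\phi/2\pi$ relative to the previous one. With $\beta=1+\eps/2$, the Fourier transform of $V$ in $x$ is
\begin{equation}
v(k,y)=k^2\bigl[\tfrac23\beta K_2(|ky|)-\eps K_0(|ky|)\bigr],\qquad v(0,y)=\frac{4\beta}{3y^2},
\label{v}
\end{equation}
where $K_0$ and $K_2$ are modified Bessel functions. Poisson summation gives the energy
\begin{equation}
\frac{\eps\zeta(3)}{a^3}+\frac{2\pi^2\beta}{9a}+\frac2a\sum_{l,j\ge1}v(lK,j)\cos(lj\phi).
\label{chains}
\end{equation}
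At fixed density the first two terms select $a\sim\sqrt\eps$. The last selects $\phi=\pi$, but it is only of order $e^{-K}$, up to powers of $K$. Without it the chains would slide freely, as in a smectic~\cite{emery}. A lower bound accurate to every power of $\eps$ would therefore still not identify the minimizer. We will write $\Delta[V]$ as a nonnegative part that allows sliding, plus errors. We then bound all errors by that part and by the locking energy itself.

Our starting point is the linear programming method of Cohn and Kumar~\cite{ck}. Write $\qk=(k,q)$, $\hat h(\qk)=\int h\,e^{-i\qk\cdot\qr}d\qr$, $\rho_\qk=\sum_ie^{i\qk\cdot\qr_i}$ and $\jb t=(1+t^2)^{1/2}$. If $h$ and $\hat h$ are continuous and decay at least like the inverse cube of their arguments, Poisson summation gives $\Delta[h]=\hat\Delta[\hat h]$, where
\begin{equation}
\hat\Delta[f]=\frac1a\Bigl[\sum_{\qk\ne0}f(\qk)\frac{|\rho_\qk|^2}{N^2}-\sum_{\qQ\in\Lambda^*\setminus0}f(\qQ)\Bigr]
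\end{equation}
and $\qk$ runs over the reciprocal of the period lattice. We will repeatedly use a comparison principle: if $|h_1|\le h_2$ and $h_2$ vanishes on $\Lambda\setminus0$, then $|\Delta[h_1]|\le\Delta[h_2]$. The same holds for $\hat\Delta$ and $\Lambda^*\setminus0$.

Below, $a$ is small, and $c,C,M$ are positive constants independent of $a$ and $X$ that may change from line to line. $O(a^\infty)$ means smaller than every power of $a$. We fix two smooth, even, nonnegative cutoffs. The first, $\theta$, is supported in $[-\frac34,\frac34]$ and satisfies $\sum_j\theta(y+j)=1$. Hence $\theta=1$ on $[-\frac14,\frac14]$, $\int\theta=1$, and $\hat\theta(2\pi m)=0$ for integers $m\ne0$. The second is $g=\gamma*\gamma$, where $\gamma\ge0$ is smooth, even and supported in $[-\frac18,\frac18]$, normalized so that $g(0)=1$.

We first treat a single chain, using an explicit form of the one-dimensional auxiliary function of Ref.~\cite{ck}; such band-limited minorants go back to Beurling and Selberg~\cite{vaaler}. Let $\sinc x=\sin(\pi x)/(\pi x)$, $z_s=(\pi s/\sinh\pi s)^2$, and
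\begin{equation}
m_s(x)=\frac{1-z_s\sinc^2x}{x^2+s^2},\qquad
\hat m_s(k)=\pi\int_0^{(2\pi-|k|)_+}\frac{\sinh^2(su/2)}{\sinh^2\pi s}\,du .
\end{equation}
To check the transform, apply $s^2-\partial_k^2$, which gives $2\pi\delta(k)-z_s(1-|k|/2\pi)_+$. In particular $\hat m_0=(2\pi-|k|)_+^3/(12\pi)$, so $0\le m_0\le m_0(0)=\pi^2/3$. The integrand strictly decreases with $s$ for $0<u<2\pi$. Hence the bounded function
\[
p_1=\frac2\pi\int_0^\infty(m_0-m_s)\,\frac{ds}{s^2}
\]
has a Fourier transform that is positive for $|k|<2\pi$ and zero otherwise. The same integral with $m_s$ replaced by $(x^2+s^2)^{-1}$ equals $|x|^{-3}$. Subtracting,
\begin{equation}
|x|^{-3}-p_1(x)=\frac{2\sin^2\pi x}{\pi^3x^4}\int_0^\infty\Bigl[\frac{1-z_s}{s^2}+\frac{z_s}{x^2+s^2}\Bigr]ds .
\label{R1}
\end{equation}
This also shows that $|p_1|\le C\jb x^{-3}$. Finally,
\[
\hat m_s(0)=\frac\pi s\coth\pi s-\frac{\pi^2}{\sinh^2\pi s}=\sum_{j\ge1}\frac{4j^2}{(j^2+s^2)^2},
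\]
and termwise integration gives $\hat p_1(0)=6\zeta(3)$.

We rescale to the chain spacing and define
\begin{equation}
p(x)=\eps a^{-3}p_1(x/a),\qquad b=\frac{4\pi^2\beta}9,\qquad
\delta=\hat p(0)-b=\frac{6\zeta(3)\eps}{a^2}-b .
\label{delta}
\end{equation}
For now we assume only that $|\delta|\le a$, so that $\eps$ is of order $a^2$. The exact relation between $\eps$ and $a$ is chosen later. The remainder $R=\eps|x|^{-3}-p$ vanishes on $a\ZZ\setminus0$, and
\begin{equation}
R(x)\ge ca^3\,\frac{\sin^2(\pi x/a)}{x^4},\qquad
\int|x|^t|p(x)|\,dx\le Ca^t\quad(0\le t\le\tfrac32).
\label{R}
\end{equation}

The interaction between chains is handled by the identity
\begin{equation}
V=\Phi+\frac{\beta\sin^2\pi y}{\pi^2r^5}+\eps V_2,\qquad
\Phi=\beta m_0(y)\frac{y^4}{r^5},\qquad V_2=\frac{x^2-y^2/2}{r^5}=\frac12\partial_x^2\frac1r .
\label{split}
\end{equation}
The transform of $y^4/r^5$ is $2\pi k^4/|\qk|^5$. Therefore
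\[
\hat\Phi(k,q)=\beta\int\frac{k^4\,\hat m_0(t)\,dt}{[k^2+(q-t)^2]^{5/2}}\ge0,\qquad
\hat\Phi(0,q)=\tfrac43\beta\,\hat m_0(q).
\]
Restricting the integral to $|t-q|\le1$ or to $|t|\le1$ gives, respectively,
\begin{equation}
\hat\Phi\ge c\jb k^{-1}\quad(|q|\le\tfrac32\pi),\qquad
\hat\Phi\ge c\jb k^{-1}\jb q^{-5}\quad(|k|\ge1).
\label{Philow}
\end{equation}

To join the two length scales, we smear the $1/r$ singularity of $\Phi$ with $p$. The function
\[
\psi(y)=b-\int\theta(x)\Phi\,dx=b-\tfrac43\beta m_0(y)+\int(1-\theta(x))\Phi\,dx
\]
extends smoothly to $y=0$, and is even, nonnegative and $O(y^2)$. Thus $\mu_y(x)=\theta(x)[\Phi(x,y)+\psi(y)]/b$ is an even probability density in $x$. For $0<|y|\le\frac34$ it satisfies
\begin{equation}
\mu_y\le Cy^2/r^3,\qquad|\partial_x\mu_y|\le Cy^2/r^4,\qquad\int x^2\mu_y\,dx\le Cy^2 .
\label{mu}
\end{equation}
We take $\mu_0$ to be the unit point mass. Put $Y=\Phi-b\theta(y)\mu_y(x)$ and $G=(1-\theta(y))V_2$. Both functions are smooth, since $Y=-\psi$ near the origin, and
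\begin{equation}
|\partial_x^i\partial_y^jY|+|\partial_x^i\partial_y^jG|\le C_{ij}\jb r^{-3-i}.
\label{symbol}
\end{equation}
Let $\check\theta$ be the inverse Fourier transform of $\theta$, and let $*$ denote convolution in $x$. Then $V=F+W$ with
\begin{align}
F&=Y+\eps G+\theta(y)\bigl[(p-\delta\check\theta)*\mu_y+\delta\check\theta\bigr],\\
W&=\frac{\beta\sin^2\pi y}{\pi^2r^5}+\theta(y)\bigl[\eps V_2+b\mu_y-p*\mu_y+\delta(\check\theta*\mu_y-\check\theta)\bigr].
\label{W}
\end{align}
Note that $W(x,0)=R(x)$ and that $W(x,j)=0$ for integers $j\ne0$. Hence $W$ vanishes on $\Lambda\setminus0$.

We claim that
\begin{equation}
W\ge c\,\frac{\sin^2\pi y+a^3\theta(y)\sin^2(\pi x/a)}{r^2\jb r^3}.
\label{Wlow}
\end{equation}
Only $|y|\le\frac34$ needs attention. There, terms of size $O(ay^2/r^5)$ are negligible, because the first term of Eq.~(\ref{W}) absorbs them. By Eq.~(\ref{mu}) and Taylor's formula, both $\delta\mu_y$ and $\delta(\check\theta*\mu_y-\check\theta)$ are negligible. It remains to bound $\eps V_2+\hat p(0)\mu_y-p*\mu_y$ from below.

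If $|y|>|x|$, then $|V_2|\le2y^2/r^5$ and $|p*\mu_y-\hat p(0)\mu_y|\le Ca\sup_x|\partial_x\mu_y|\le Ca/y^2$. The whole expression is then negligible. If $|y|\le|x|$, split $\mu_y(t)$ into an inner part, $|t|\le|x|/2$, and an outer part $\mu^{\rm out}$. The outer part is zero for $|x|\ge\frac32$. Otherwise Eq.~(\ref{mu}) gives $|\mu^{\rm out}(t)-\mu_y(x)|\le Cy^2x^{-4}|t-x|$ for all $t$. By Eq.~(\ref{R}), $p*\mu^{\rm out}-\hat p(0)\mu_y$ is negligible. In the inner part we write $p=\eps|x|^{-3}-R$. Since $\mu_y$ is even,
\[
\int_{|t|\le|x|/2}\frac{\mu_y(t)\,dt}{|x-t|^3}\le\frac1{|x|^3}+\frac{Cy^2}{|x|^5}\le V_2+\frac{C'y^2}{r^5}.
\]
In both cases, then, the bracket in Eq.~(\ref{W}) is at least $ca^3I/r^4$ up to negligible terms. Here $I=0$ for $|y|>|x|$, and otherwise
\[
I=\int_{|t|\le|x|/2}\sin^2\frac{\pi(x-t)}a\,\mu_y(t)\,dt .
\]
Now $\sin^2(\pi x/a)$ is at most $2\sin^2(\pi(x-t)/a)+2\pi^2t^2/a^2$ for all $t$, and at most $4\pi^2t^2/a^2$ for $|t|>|x|/2$. Averaging over $t$ gives $\sin^2(\pi x/a)\le2I+Cy^2/a^2$, which is also true for $|y|>|x|$. Together with $r^{-4}\ge r^{-2}\jb r^{-3}$, this proves Eq.~(\ref{Wlow}).

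We turn to the Fourier transform of $F$. The function $\chi(k)=[\hat p(k)-\delta\theta(k)]/b$ is nonnegative, vanishes for $|k|\ge K$, and is at least $c$ for $|k|\le\frac34K$. Equation~(\ref{R}) gives $|1-\chi(k)|\le Ca|k|^{3/2}$. With $\Theta(k)=\theta(k/K)$ we have $\hat F=\chi\hat\Phi+\Xi+\hat U$, where
\begin{align}
\Xi&=\Theta\bigl[(1-\chi)\hat Y+\eps\hat G\bigr]-(1-\Theta)\chi\hat Y,\\
\hat U&=(1-\Theta)(\hat Y+\eps\hat G)+\delta\,\theta(k)\hat\theta(q).
\label{U}
\end{align}
By Eq.~(\ref{symbol}), $\hat Y$ and $\hat G$ decay faster than any power, and so do all their derivatives on $|k|\ge1$. Thus $U$ is a Schwartz function and Poisson summation applies to $F$. Since $\chi\hat\Phi$ vanishes on $\Lambda^*\setminus0$, both terms of
\begin{equation}
D=\Delta[W]+\hat\Delta[\chi\hat\Phi]
\end{equation}
are nonnegative. This is the part of the energy that allows sliding.

The error $\Xi$ satisfies
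\begin{equation}
|\Xi|\le Ca\,(\chi\hat\Phi+\omega),\qquad
\omega=\Theta(k)\,\frac{k^2+\sin^2(q/2)}{\jb k^4\jb q^4}.
\label{Xi}
\end{equation}
For $|k|\ge1$ this follows from the rapid decay of $\hat Y$ and $\hat G$ and the second bound in Eq.~(\ref{Philow}). For $|k|,|q|\le1$ it follows from the first bound. In the remaining region $|k|\le1\le|q|$, it follows from
\begin{equation}
|\hat Y|\le C\,\frac{|k|^{1/2}+|\sin(q/2)|}{q^4},\qquad
|\hat G|\le Ck^2\,\frac{1+\bigl|\sin(q/2)\ln|k|\bigr|}{q^4}
\end{equation}
and $2|st|\le s^2+t^2$. To prove the estimate on $\hat Y$, note that $|x|^{1/2}\partial_y^4Y$ is integrable, so $|\hat Y(k,q)-\hat Y(0,q)|\le C|k|^{1/2}q^{-4}$. Moreover $\hat Y(0,q)=\frac43\beta\hat m_0(q)-b\hat\theta(q)$ vanishes on $2\pi\ZZ\setminus0$ and has a rapidly decaying derivative. For $\hat G$, the transform of $G$ in $x$ is $-k^2K_0(|ky|)(1-\theta(y))$. The functions $z^iK_0^{(i)}(z)$ are bounded for $i\ge1$, so its fourth $y$-derivative is $-k^2\ln|k|\,\theta^{(4)}(y)+O(k^2\jb y^{-4})$. Hence $\hat G=-k^2\ln|k|\,\hat\theta(q)+O(k^2q^{-4})$, and the zeros of $\hat\theta$ give the estimate.

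The weight $\omega$ is not bounded pointwise by $\chi\hat\Phi$, but we can make up the difference from $W$. Let
\[
w(q)=\jb{q+2\pi}^{-2}-2\jb q^{-2}+\jb{q-2\pi}^{-2}.
\]
Then $w\ge c\jb q^{-4}$ for $|q|\ge\frac32\pi$. This holds by convexity for $q\ge2\pi+1$, and because $\jb{q-2\pi}^{-2}>\frac14>2\jb q^{-2}$ for $\frac32\pi\le q\le2\pi+1$. Let $f_1$ be $\omega$ with $\jb q^{-4}$ replaced by $w(q)$. By Eq.~(\ref{Philow}), $c\omega\le f_1+C\chi\hat\Phi$, and all three functions vanish on $\Lambda^*\setminus0$. Since $f_1$ is a second difference in $q$ with step $2\pi$, its inverse transform is $\sin^2\pi y$ times a function that is $O(\jb x^{-6}e^{-|y|})$, uniformly in $a$. Its modulus is thus at most $CW$, and $\hat\Delta[\omega]\le CD$. With Eq.~(\ref{Xi}) we obtain
\begin{equation}
\Delta[V]=(1+O(a))\,D+\Delta[U].
\label{reduction}
\end{equation}

The same device works in the other direction. Let $g_*(y)$ be the product of $g$ and the inverse transform of $\jb q^{-6}$. As $\hat g\ge0$, the transform $\hat g_*$ lies between two positive multiples of $\jb q^{-6}$. The inverse transform of $f_2=\sin^2(ak/2)\,w(ak)\,\hat g_*(q)$ has modulus at most $Ca^{-1}e^{-|x|/a}\sin^2(\pi x/a)\theta(y)\le Ca^{-4}W$. The lower bound on $w(ak)$ fails only for $|k|<\frac34K$, and there $\sin^2(ak/2)\jb q^{-6}\le C\omega+Ca^{-1}\chi\hat\Phi$. Consequently
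\begin{equation}
\hat\Delta\bigl[\sin^2(ak/2)\jb{ak}^{-4}\jb q^{-6}\bigr]\le Ca^{-4}D .
\label{spread}
\end{equation}

We now extract the locking energy from $\Delta[U]$. It is convenient to use $\xi=x/a$, $\kappa=k/K$ and $\nu=q/2\pi$. A function has a real-space form in $(\xi,y)$, a mixed form in $(\kappa,y)$ and a Fourier form in $(\kappa,\nu)$, related by the kernels $e^{-2\pi i\kappa\xi}$ and $e^{-2\pi i\nu y}$. We write $\Delta[\cdot]$ for any of them, and the variables show which is meant. Let $D'=a^{-M}D$, and let $\|\cdot\|$ denote a sufficiently strong Schwartz seminorm in these variables, independent of $a$ and enlarged as needed. Equations (\ref{Philow}), (\ref{Wlow}), (\ref{spread}) and the bound $\hat\Delta[\omega]\le CD$ show that $|\Delta[h]|\le\|f\|D'$ in each of the following cases:
\begin{enumerate}
\item[(i)] $h=f\sin^2\pi y$ in real space, or $h=f\sin^2\pi\kappa$ in Fourier space;
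\item[(ii)] $h=f\sin^2\pi\xi$ in real space with $f$ supported in $|y|\le\frac14$, or $h=f\sin^2\pi\nu$ in Fourier space with $f$ supported in $|\kappa|\le\frac14$;
\item[(iii)] $h=f$ is supported in $[-\frac14,\frac14]^2$ in real space or in Fourier space.
\end{enumerate}

For a Schwartz function $f$ of one variable, define the Hermite interpolant
\[
\Pi f(t)=\sum_j\bigl[f(j)+(t-j)f'(j)\bigr]g(t-j).
\]
The difference $f-\Pi f$ has double zeros at the integers. It is therefore $\sin^2\pi t$ times a Schwartz function that depends continuously on $f$. Let $\Gamma(t)=\hat\gamma(2\pi t)$, so that $g$ and $\Gamma^2$ are transforms of each other, and put $\Delta_0=\Delta[g(\kappa)g(y)]$. We claim that for even $f$
\begin{equation}
\Delta[g(\kappa)f(y)]\ \text{ and }\ \Delta[f(\kappa)g(y)]\ \text{ both equal }\
\Delta_0\sum_j\bigl[f(j)+jf'(j)\bigr]+O(\|f\|D').
\label{axis}
\end{equation}
Suppose first that $\sum f(j)=\sum jf'(j)=0$. By parity, each of the sequences $f(j)$ and $f'(j)$ then has zero sum and zero first moment. Each is thus the second difference of a rapidly decreasing sequence. So $\Pi f$ is the second difference of a Schwartz function, and its transform contains a squared sine as a factor. Case (ii) applies to $\Pi f$ and case (i) to $f-\Pi f$, which proves the claim for such $f$. By linearity it remains to check two functions for which the pairs $(\sum f(j),\sum jf'(j))$ are independent. For $f=g$ the pair is $(1,0)$ and the claim is trivial. For $f=\Gamma^2$ the pair is $(1,-1)$ by Poisson summation, and the claim follows from (iii).

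Now let $h$ be any real Schwartz function, even in each variable. Let $A_{lj}$, $A^\kappa_{lj}$, $A^y_{lj}$ and $A^{\kappa y}_{lj}$ be the value and the indicated derivatives of its mixed form at $(\kappa,y)=(l,j)$, and let $J_{lj}$ be the sum of their moduli. By (i), interpolating in both $y$ and $\kappa$ changes $\Delta[h]$ by $O(\|h\|D')$. The terms of the interpolant with $l=0$ or $j=0$ are covered by Eq.~(\ref{axis}). The others are
\begin{equation}
\sum_{l,j\ge1}\bigl[A_{lj}\,g_l(\kappa)g_j(y)+A^\kappa_{lj}\,\tilde g_l(\kappa)g_j(y)+A^y_{lj}\,g_l(\kappa)\tilde g_j(y)+A^{\kappa y}_{lj}\,\tilde g_l(\kappa)\tilde g_j(y)\bigr],
\label{offaxis}
\end{equation}
where $g_j(t)=g(t-j)+g(t+j)$ and $\tilde g_j(t)=(t-j)g(t-j)-(t+j)g(t+j)$. The sum in Eq.~(\ref{axis}) equals $2$ for $g_j$ and $2j$ for $\tilde g_j$.

To evaluate these terms, put $\sigma=(-1)^{lj}$ and $T_{lj}(t)=1-\cos2\pi l(t-j/2)=1-\sigma\cos2\pi lt$. Define
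\begin{equation}
L_{lj}=\Delta\bigl[T_{lj}(\xi)\Gamma^2(\xi)g_j(y)\bigr],\qquad
L^*_{lj}=\Delta\bigl[g_l(\kappa)T_{jl}(\nu)\Gamma^2(\nu)\bigr],\qquad L=L_{11}.
\end{equation}
The first test function is nonnegative and vanishes on $\Lambda$, and the second is nonnegative and vanishes on $\Lambda^*$. Hence $L_{lj},L^*_{lj}\ge0$. Physically, $L$ measures the failure of neighboring chains to be staggered. The transform of $g_l$ is $2\Gamma^2\cos2\pi lt=2\sigma(1-T_{lj})\Gamma^2$. Using this in either variable, together with Eq.~(\ref{axis}), gives
\begin{equation}
\Delta[g_l(\kappa)g_j(y)]=4\sigma\Delta_0-2\sigma L_{lj}+O(j^MD')=4\sigma\Delta_0-2\sigma L^*_{lj}+O(l^MD').
\label{twoways}
\end{equation}
Thus $L_{lj}$ and $L^*_{lj}$ agree up to $O((lj)^MD')$. The inequality $1-\cos lt\le l^2(1-\cos t)$ gives $L_{lj}\le l^2L_{1j}$ in real space and $L^*_{1j}\le j^2L^*_{11}$ in Fourier space. Combining these,
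\begin{equation}
L_{lj},\ L^*_{lj}\le(lj)^2L+C(lj)^MD'.
\label{harmonics}
\end{equation}

For the derivative terms we use $|\tilde g_j(t)|\le|\sin\pi t|\,g_j(t)$. We also use $T|\sin\pi t|\le\eta T+\eta^{-1}\sin^2\pi t$, valid for $0\le T\le2$ and $0<\eta\le1$. The steps that led to Eq.~(\ref{twoways}), and case (i), now give
\begin{align*}
\Delta[g_l(\kappa)\tilde g_j(y)]&=4\sigma j\Delta_0+O(\eta L_{lj}+\eta^{-1}j^MD'),\\
\Delta[\tilde g_l(\kappa)g_j(y)]&=4\sigma l\Delta_0+O(\eta L^*_{lj}+\eta^{-1}l^MD').
\end{align*}
The real-space form of $\tilde g_l(\kappa)\tilde g_j(y)$ is $(2/\pi)\Gamma(\xi)\Gamma'(\xi)\sin(2\pi l\xi)\,\tilde g_j(y)$. Since $\sin^22\pi l\xi\le2T_{lj}$, its modulus is at most $[\eta T_{lj}\Gamma^2+\eta^{-1}\Gamma'^2\sin^2\pi y]\,g_j$. It therefore contributes $O(\eta L_{lj}+\eta^{-1}j^MD')$. Summing Eq.~(\ref{offaxis}) with the help of Eq.~(\ref{harmonics}), we arrive at
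\begin{align}
\bigl|\Delta[h]-\tau(h)\Delta_0-2A_{11}L\bigr|\le{}&\Bigl[\|h\|+\frac C\eta\sum_{l,j\ge1}(lj)^MJ_{lj}\Bigr]D'\nonumber\\
&+C\Bigl[\sum_{l,j\ge1,\ lj>1}(lj)^2|A_{lj}|+\eta\sum_{l,j\ge1}(lj)^2J_{lj}\Bigr]L,
\label{master}
\end{align}
where
\begin{equation}
\tau(h)=\sum_{l,j\in\ZZ}(-1)^{lj}\bigl(A_{lj}+lA^\kappa_{lj}+jA^y_{lj}\bigr)
=\sum_\Lambda(y\partial_y-\xi\partial_\xi)h(\xi,y)
=\sum_{\Lambda^*}(\kappa\partial_\kappa-\nu\partial_\nu)h(\kappa,\nu).
\label{tau}
\end{equation}
The last two forms follow by Poisson summation. They identify $\tau(h)$ as the anisotropic stress that a pair potential $h$ produces in $\Lambda$.

We apply this estimate to $h=aU$, whose Fourier form is $\hat U(K\kappa,2\pi\nu)$. The last term of Eq.~(\ref{U}) has mixed form $\delta\theta(K\kappa)\theta(y)$ and contributes exactly $\delta$ to $\tau(h)$. The first term is supported in $|k|\ge K/4$, so each of its Schwartz seminorms is $O(a^\infty)$. It is also affine in $\eps$, because $Y/\beta$ and $G$ are fixed functions. Hence
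\[
\tau(h)=\delta+\tau_0(a)+\eps\tau_1(a),
\]
with $\tau_0$ and $\tau_1$ continuous and $O(a^\infty)$. We now {\it choose} $\eps=\eps(a)$ as the solution of the linear equation $\tau(h)=0$. Then $\delta=O(a^\infty)$, which justifies the assumption $|\delta|\le a$ and gives $\|h\|=O(a^\infty)$. By Eq.~(\ref{delta}), $\eps(a)$ is positive, continuous and tends to zero with $a$. It therefore takes every value in some interval $(0,\eps_1)$, and this defines $\alpha_1$.

Near the rows $y=j\ne0$, Eq.~(\ref{split}) shows that $Y+\eps G$ differs from $V$ by a term with a double zero in $y$. For $l,j\ge1$ the interpolation data of $h$ are thus exactly those of $v(K\kappa,y)$. The large-argument behavior of the Bessel functions in Eq.~(\ref{v}) gives
\[
A_{11}\ge e^{-K},\qquad J_{lj}\le C(Klj)^4e^{-Klj}.
\]
With $\eta=K^{-5}$, the right side of Eq.~(\ref{master}) is $O(a^\infty)D+O(ae^{-K})L$. Inserting this in Eq.~(\ref{reduction}), we find for all sufficiently small $a$ and all $X$
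\begin{equation}
2\,[e(X)-e(\Lambda)]\ \ge\ \tfrac12D+e^{-K}L\ \ge\ 0 .
\label{final}
\end{equation}

Statements (A) and (B) follow. Under either hypothesis of (B), Eq.~(\ref{tau}) gives $\tau(h)=0$. Equation~(\ref{master}) with $\eta=1$ then bounds $|\Delta[h]|$ by $C_{h,\alpha}(D+L)$, and Eq.~(\ref{final}) proves (B). If $e(X)=e(\Lambda)$, apply (B) to $(1-\cos Kx\cos\pi y)e^{-r^2}$, which is nonnegative and vanishes exactly on $\Lambda$. All pair separations of $X$ then lie in $\Lambda$. Being periodic with the density of $\Lambda$, the set $X$ must be a translate of it. Equation~(\ref{asym}) follows from $\delta=O(a^\infty)$, Eq.~(\ref{chains}) and $e_0=a^{3/2}e(\Lambda)$.

Periodicity is not essential for the energy bound. Given any $N$ points in a square of area $N/n$, repeat the square with a period $1+t$ times its side. The interaction between copies is $O(N^{-1/2})$ per particle at fixed $t>0$. Letting $N\to\infty$ and then $t\to0$ shows that no arrangement has a limiting energy per particle below $e_0n^{3/2}$.

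We finish with the quantum system, allowing constants to depend on $\alpha$. With $d=(na)^{-1/2}$ as the unit of length, the Hamiltonian in the box is
\[
H=d^{-3}\Bigl[-\frac d2\sum_i\nabla_i^2+Ne(X)\Bigr].
\]
The lower bound on $E_g$ is immediate from (A). For the upper bound, compress $\Lambda$ along the axes by factors $1-O(1/\ell)$ until it fits the box; this step is unnecessary for a commensurate box. Place even orbitals of radius $d^{1/4}$ on $N$ of the sites and symmetrize. The orbitals are disjoint at high density, so there are no exchange terms. In the bracket above, the kinetic energy per particle is $O(d^{1/2})$. Smearing changes each pair energy by $O(d^{1/2}r^{-5})$, since linear terms average to zero. Vacant sites only lower the energy because $V\ge0$. Thus $d^3E_g/N\le e(\Lambda)+C\lambda$, which is the first part of (C).

As the kinetic energy is nonnegative, the ground state expectation of $e(X)-e(\Lambda)$ is at most $C\lambda$. We now average (B) over the ground state, where $|\rho_\qk|^2$ has mean $NS(\qk)$, for two test functions. The first has a smooth transform $0\le f\le1$, even in $k$ and $q$. It equals 1 within distance 1 of $\qQ$ and its mirror images, and 0 beyond distance 2. By (B), $N^{-1}\sum fS$ equals the number of these points, up to $O(\lambda)$. The second has transform $[1-\cos(ak/2)\cos q]e^{-|\qk|^2}$, which vanishes exactly on $\Lambda^*$ with nondegenerate minima. It shows that wave vectors farther than $s$ from $\Lambda^*$ contribute $O(\lambda/s^2)$ to the first sum. The ground state is unique, because removing the coincidence points leaves the configuration space connected~\cite{faris}. It is therefore reflection invariant, and the mirror images carry equal weight. This completes the proof of (C).

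In a commensurate box with $N$ fixed, Eq.~(\ref{quantum}) gives $S(\qQ)/N\to1$ as $n\to\infty$. This includes $\qQ=(K,\pi)$, whose peak requires both order along each stripe and locking between stripes. The result also constrains the excitations. Take $s=C\sqrt\lambda$ with $C$ large and $\lambda=n^{-1/4}+1/\ell$. The disk around $\qQ$ then carries weight at least $N/2$ on $O(N\lambda)$ allowed wave vectors, so $S(\qk)\ge c/\lambda$ for one of them. The Bijl-Feynman bound~\cite{feynman} gives an excitation at that wave vector with energy at most $|\qk|^2/(2d^2S(\qk))\le Cn\lambda$. In a large box this is $O(n^{3/4})$, far below the phonon scale $n^{5/4}$. Soft modes, seen in Ref.~\cite{macia12} along $y$, thus occur at high density near every reciprocal vector.

The results have two limitations. We have not computed $\alpha_1$, so we do not claim that the interval contains the angles simulated in Ref.~\cite{macia12}. Also, in the thermodynamic limit (C) confines each peak to a width $O(n^{-1/8})$ in units of $1/d$. It does not establish strict long-range order at a fixed finite density, nor decide whether the system is superfluid there. Since the locking is exponentially weak, nothing here conflicts with gas-like stripes at the simulated densities.

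In summary, we have proved that tilted dipoles in a plane crystallize into a unique lattice of staggered chains throughout an interval of polarization angles below collapse. Its aspect ratio and energy are given by Eq.~(\ref{asym}) to all orders in $\alpha_c-\alpha$. The minimum is stable uniformly in the system size, and as a result the ground state of the Bose gas develops the full two-dimensional diffraction pattern of this lattice in the high-density limit.

\end{document}
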